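\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}

\newcommand{\OR}{\overline{\mathrm R}}
\newcommand{\Rm}{\OR_{\mathrm{mon}}}
\newcommand{\Rt}{\OR_{\mathrm{trans}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\AB}{AB}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp Ramsey bounds for monotone and transitive colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moshkovitz and Shapira proved that the two-color Ramsey number of the $r$-uniform monotone path with $n$ edges is $\tow_{r-1}((2-o(1))n)$, where $\tow_1(x)=x$ and $\tow_{h+1}(x)=2^{\tow_h(x)}$. They asked whether it stays the same if only transitive colorings are allowed. Balko proved the lower bound $\tow_{r-1}((1/2-o(1))n)$ for the smaller class of monotone colorings.

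We show that, for every $r\geq4$, the Ramsey number for both classes is $\tow_{r-1}(n+O(\log n))$. In particular, the answer to the question of Moshkovitz and Shapira is negative.

We also show that the tower collapses for monotone colorings that come from point sequences with cyclic projections: in every dimension, their Ramsey function is at most doubly exponential in a polynomial of $n$. This rules out the growth rate suggested by Eli\'a\v s and Matou\v sek for higher-order Erd\H os--Szekeres theorems of every order at least $4$.
\end{abstract}

\maketitle

\section{Introduction}

For $r\geq2$, let $\cK^r_N$ be the complete $r$-uniform hypergraph on the ordered vertex set $[N]=\{1,\dots,N\}$. A copy of the \emph{monotone path} $\cP^r_n$ in $\cK_N^r$ consists of vertices $v_1<\dots<v_n$ and of the edges $\{v_i,\dots,v_{i+r-1}\}$. Thus $\cP^r_{n+r-1}$ has $n$ edges. The \emph{ordered Ramsey number} $\OR(\cP_n^r)$ is the least $N$ for which every coloring of the edges of $\cK^r_N$ with the colors $-$ and $+$ contains a monochromatic copy of $\cP_n^r$. We write $\tow_1(x)=x$ and $\tow_{h+1}(x)=2^{\tow_h(x)}$. All logarithms are binary.

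The formulas $\OR(\cP_n^2)=(n-1)^2+1$ and $\OR(\cP^3_n)=\binom{2n-4}{n-2}+1$ are abstract forms of the theorems of Erd\H os and Szekeres~\cite{ES} on monotone subsequences and on cups and caps. Fox, Pach, Sudakov, and Suk~\cite{FPSS} started the study of larger $r$, and Moshkovitz and Shapira~\cite{MS} proved
\begin{equation}\label{eq-MS}
\OR(\cP^r_{n+r-1})=\tow_{r-1}((2-o(1))n)
\end{equation}
for every $r\geq 3$; see also~\cite{MSW}.

Colorings that arise in geometry often have an additional property. For a sequence $S$, let $S^{(i)}$ be $S$ without its $i$th term. A coloring $c$ of $\cK_N^r$ is \emph{transitive} if, for every increasing sequence $S$ of $r+1$ vertices with $c(S^{(1)})=c(S^{(r+1)})$, all the edges $S^{(i)}$ have the same color. In such a coloring, each monochromatic monotone path spans a monochromatic clique~\cite{FPSS}. Let $\Rt(\cP_n^r)$ be the variant of $\OR(\cP_n^r)$ in which only transitive colorings are considered. The two numbers agree for $r\leq3$. Eli\'a\v s and Matou\v sek~\cite{EM} showed $\Rt(\cP^4_{2n+1})>2^{2^{n-1}}$, and Moshkovitz and Shapira raised the following question.

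\begin{problem}[\cite{MS}]\label{prob}
Is $\Rt(\cP_n^r)=\OR(\cP_n^r)$ for all $n$ and $r$?
\end{problem}

\subsection{Monotone colorings}

A coloring $c$ of $\cK^r_N$ is \emph{monotone} if the sequence $c(S^{(1)}),\dots,c(S^{(r+1)})$ changes sign at most once for every increasing sequence $S$ of $r+1$ vertices. Monotone colorings are transitive. They are also known as signotopes, they encode certain arrangements of pseudohyperplanes, and they are the elements of the higher Bruhat orders~\cite{FW,Zie}. We denote the corresponding Ramsey number by $\Rm(\cP_n^r)$. Balko~\cite{Bal} determined its tower height by proving
\begin{equation}\label{eq-Balko}
\Rm(\cP^r_{n+r-1})\geq\tow_{r-1}((1/2-o(1))n)
\end{equation}
for $r\geq3$, and he left open whether even $\Rm(\cP^r_n)=\OR(\cP_n^r)$ holds. As far as we know, \eqref{eq-MS} and~\eqref{eq-Balko} have remained the best estimates on $\Rm$ and $\Rt$ for $r\geq4$. They place the constant at the top of the tower between $1/2$ and $2$.

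\section{Our results}

Our main result improves both estimates and shows that this constant is $1$.

\begin{theorem}\label{thm-main}
For all integers $r\geq4$ and $n\geq6$,
\[
\tow_{r-1}\bigl(n-\tfrac12\log n-4\bigr)\leq\Rm(\cP^r_{n+r-1})\leq\Rt(\cP^r_{n+r-1})\leq\tow_{r-1}(n+\log n+4).
\]
\end{theorem}

The assumption $r\geq4$ is necessary, as the constant is $2$ for $r=3$. By comparing Theorem~\ref{thm-main} with~\eqref{eq-MS}, we answer Problem~\ref{prob} in every uniformity in which it was open.

\begin{corollary}
For every $r\geq4$ and all sufficiently large $n$, we have $\Rt(\cP^r_n)<\OR(\cP_n^r)$.
\end{corollary}

We do not determine the logarithmic term in Theorem~\ref{thm-main}, and we do not know whether $\Rm(\cP^r_n)$ and $\Rt(\cP_n^r)$ are exactly equal.

\subsection{Higher-order Erd\H os--Szekeres theorems and cyclic projections}

Consider planar point sets with distinct $x$-coordinates in which every $(d+1)$-tuple has a nonzero $d$th divided difference. Eli\'a\v s and Matou\v sek~\cite{EM} defined $\ES_d(n)$ as the least $N$ such that every such set of $N$ points has $n$ points whose $d$th divided differences all have the same sign. They proved $\ES_d(n)\leq\tow_d(O(n))$ for $d\geq2$ and $\ES_3(2n+1)>2^{2^{n-1}}$. They asked for the growth rate for $d\geq4$ and offered $\tow_d(\Theta(n))$ as a guess, while noting that a better upper bound might exist.

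More generally, a sequence of points in general position in $\mathbb R^d$ has \emph{cyclic projections} if all its $d$-tuples are positively oriented after the last coordinate is deleted. A subsequence is \emph{homogeneous} if all its $(d+1)$-tuples have the same orientation. The \emph{above-below function} $\AB_d(n)$ is the least $N$ such that every $N$-term sequence with cyclic projections has a homogeneous $n$-term subsequence. Chen and Pohoata~\cite{CP} recently showed that
\begin{equation}\label{eq-CP}
\ES_d(n)\leq\AB_d(n)\leq\Rm(\cP^{d+1}_n),
\end{equation}
where the first inequality comes from the lifting $(x,y)\mapsto(x,x^2,\dots,x^{d-1},y)$.

Without the assumption on projections, the corresponding function is $\tow_d(\Theta(n))$ \cite{BMP,EMRS,Suk}. Balko~\cite{Bal} asked whether $\ES_d(n)$ grows like $\Rm(\cP_n^{d+1})$, and he posed a similar question in the dual setting of hyperplane arrangements. We show that both geometric functions in~\eqref{eq-CP} are far smaller than $\Rm(\cP^{d+1}_n)$ once $d\geq4$.

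\begin{theorem}\label{thm-geo}
For every $d\geq3$, there is a constant $C=C(d)$ such that, for all $n>d$,
\[
\tow_3\bigl(n-\tfrac12\log n-C\bigr)\leq\ES_d(n)\leq\AB_d(n)\leq\tow_3(n^C).
\]
\end{theorem}

For $d=3$, Theorems~\ref{thm-main} and~\ref{thm-geo} together with~\eqref{eq-CP} sharpen the estimates $\tow_3(\Theta(n))$ from~\cite{CP,EM}.

\begin{corollary}
Both $\ES_3(n)$ and $\AB_3(n)$ are $\tow_3(n+O(\log n))$.
\end{corollary}

For $d\geq4$, the orders of $\log\log\ES_d(n)$ and $\log\log\AB_d(n)$ remain open between linear and polynomial.

\section{Proof of Theorem~\ref{thm-main}}

The middle inequality holds because monotone colorings are transitive. We prove the lower bound in Subsection~\ref{sec-lower} and the upper bound in Subsection~\ref{sec-upper}.

\subsection{A lower bound for monotone colorings}\label{sec-lower}

We use Balko's~\cite{Bal} iteration of a signed form of the Erd\H os--Hajnal stepping-up map. The factor of two is gained by starting the iteration with balanced binary words, which mimic the cups-and-caps construction from~\cite{ES}. We also give a short new proof of monotonicity.

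We order $\{0,1\}^k$ by reading the words as binary numbers, with position $k$ the most significant. For distinct words $a,b$, let $\delta(a,b)$ be the highest position in which they differ, and let $\delta(a,a)=0$. Set
\[
\gamma(a,b)=\sgn(b-a)\,\delta(a,b)\in\{-k,\dots,k\}.
\]
This map has the following properties, where ``between'' allows equality.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $\gamma(a,b)$ is nonincreasing in $a$ and nondecreasing in $b$.
\item\label{G2} $\gamma(a,c)$ lies between $\gamma(a,b)$ and $\gamma(b,c)$ for all $a,b,c$.
\item\label{G3} If $a\neq b$ and $b\neq c$, then $\gamma(a,b)\neq\gamma(b,c)$.
\end{enumerate}
Property~\ref{G1} holds because $\delta(a,b)$ does not decrease when the interval between $a$ and $b$ is enlarged. If $\delta(a,b)\neq\delta(b,c)$, then $\gamma(a,c)$ is the one of $\gamma(a,b)$ and $\gamma(b,c)$ with the larger absolute value. Otherwise $\gamma(a,b)=-\gamma(b,c)$ and $\delta(a,c)\leq\delta(a,b)$. This gives~\ref{G2} and~\ref{G3}.

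Let $h=\lfloor n/2\rfloor$. We define ordered sets $X_j$ and maps $\gamma_j\colon X_j^2\to X_{j-1}$. Let $X_1=\{-1,0,1\}$, $X_2=\{-2h,\dots,2h\}$, and $\gamma_2(a,b)=\sgn(b-a)$. Note that $\gamma_2$ satisfies~\ref{G1} and~\ref{G2}. Let $X_3$ consist of the words in $\{0,1\}^{2h}$ with exactly $h$ ones, and let $\gamma_3=\gamma$. For $j\geq3$, put $k_j=|X_j|/2-1$ and $X_{j+1}=\{0,1\}^{k_j}$, and let $\gamma_{j+1}$ be $\gamma$ followed by an increasing injection of $\{-k_j,\dots,k_j\}$ into $X_j$. Finally, define $\Gamma_j\colon X_j^j\to X_1$ by $\Gamma_1(a)=a$ and
\[
\Gamma_j(a_1,\dots,a_j)=\Gamma_{j-1}\bigl(\gamma_j(a_1,a_2),\dots,\gamma_j(a_{j-1},a_j)\bigr).
\]
By~\ref{G3}, the value of $\Gamma_r$ on an increasing $r$-tuple is nonzero. We let $c_r$ be the resulting $2$-coloring of the $r$-element subsets of $X_r$.

\begin{lemma}\label{lem-mon}
For every $j\geq1$ and every $S\in X_j^{j+1}$, the sequence $\Gamma_j(S^{(1)}),\dots,\Gamma_j(S^{(j+1)})$ is nondecreasing or nonincreasing. In particular, $c_r$ is monotone.
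\end{lemma}

\begin{proof}
By~\ref{G1} and induction on $j$, the function $\Gamma_j$ is nondecreasing in its $i$th variable if $j-i$ is even, and nonincreasing if $j-i$ is odd.

We prove the lemma by induction on $j$, the case $j=1$ being trivial. Let $S=(a_1,\dots,a_{j+1})$, $b_i=\gamma_j(a_i,a_{i+1})$, $B=(b_1,\dots,b_j)$, and $\beta_i=\Gamma_{j-1}(B^{(i)})$. Then $\Gamma_j(S^{(1)})=\beta_1$ and $\Gamma_j(S^{(j+1)})=\beta_j$. For $2\leq i\leq j$, we have
\[
\Gamma_j(S^{(i)})=\Gamma_{j-1}\bigl(b_1,\dots,b_{i-2},\gamma_j(a_{i-1},a_{i+1}),b_{i+1},\dots,b_j\bigr).
\]
By~\ref{G2} and the first paragraph, this value lies between $\beta_{i-1}$ and $\beta_i$. So our sequence interlaces $\beta_1,\dots,\beta_j$, which is monotone by the induction hypothesis.
\end{proof}

\begin{lemma}\label{lem-path}
The coloring $c_r$ has no monochromatic monotone path with $2h$ edges.
\end{lemma}

\begin{proof}
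Take a monochromatic monotone path with $m$ edges. By applying $\gamma_r,\dots,\gamma_4$ in turn to consecutive terms, we transform its vertex sequence into words $w_1,\dots,w_{m+2}\in X_3$ with $w_i\neq w_{i+1}$. Let $g_i=\gamma(w_i,w_{i+1})$. The color of the $i$th edge is $\sgn(g_{i+1}-g_i)$.

If the color is $+$, then $g_1<\dots<g_{s-1}<0<g_s<\dots<g_{m+1}$ for some $s\in[m+2]$. For $i<s$, the word $w_{i+1}$ has a zero in position $|g_i|$, and the steps from $w_{i+1}$ to $w_s$ change only lower positions. For $i\geq s$, the word $w_i$ has a zero in position $g_i$, and the steps from $w_s$ to $w_i$ change only lower positions. Hence $w_s$ has a zero in every position $|g_i|$. It follows that at most $h$ of the numbers $g_i$ are negative and at most $h$ are positive, so $m+1\leq2h$. For the color $-$, we count ones instead of zeros.
\end{proof}

Let $t=\frac14\binom{2h}{h}$. Then $t\geq5$ and $t\geq 4^h/(8\sqrt h)\geq2^{n-4}/\sqrt n$. Since $2^{2x-1}\geq4\cdot2^x$ for $x\geq3$, induction gives $|X_j|\geq4\tow_{j-2}(t)$ for all $j\geq3$. Lemmas~\ref{lem-mon} and~\ref{lem-path} now yield
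\[
\Rm(\cP^r_{n+r-1})>|X_r|\geq\tow_{r-1}\bigl(n-\tfrac12\log n-4\bigr).
\]

\subsection{An upper bound for transitive colorings}\label{sec-upper}

The main case is $r=4$. As in~\cite{MS}, we label pairs of vertices by lattice paths with $2n$ steps. For general colorings, a vertex is then identified by a set of such paths, which leads to a bound of about $2^{4^n}$. We cut every lattice path in the middle and show that, in a transitive coloring, a vertex is identified by a linear order on the $2^{n+1}$ halves. Transitivity enters through the following observation.

\begin{lemma}\label{lem-six}
Let $c$ be a transitive coloring of $\cK_N^4$, let $w<x<u<y<z<v$, and let $\sigma\in\{-,+\}$. If $c(wxyz)=\sigma$ and $c(xyzv)=-\sigma$, then $c(wxuy)=\sigma$ or $c(uyzv)=-\sigma$.
\end{lemma}

\begin{proof}
Suppose that $c(wxuy)=-\sigma$ and $c(uyzv)=\sigma$. If $c(xuyz)=-\sigma$, then transitivity on $wxuyz$ gives $c(wxyz)=-\sigma$. If $c(xuyz)=\sigma$, then transitivity on $xuyzv$ gives $c(xyzv)=\sigma$. Both conclusions contradict the assumptions.
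\end{proof}

Fix a transitive coloring $c$ of $\cK^4_N$ with no monochromatic monotone path with $n$ edges. For a triple $e$, let $A(e)$ be the largest number of edges in a monotone path of color $+$ whose \emph{first} three vertices form $e$. Let $B(e)$ be the largest number of edges in a monotone path of color $-$ whose \emph{last} three vertices form $e$. Both numbers lie in $\{0,\dots,n-1\}$. For $w<x<y<z$, depending on the color of $wxyz$, we have
\begin{equation}\label{eq-AB}
A(wxy)>A(xyz)\qquad\text{or}\qquad B(wxy)<B(xyz).
\end{equation}

We view $(a,b)\in\{0,\dots,n-1\}^2$ as the cell $[a,a+1]\times[b,b+1]$. For $x<y$, let $D(x,y)$ be the set of cells $(a,b)$ such that $A(wxy)\leq a$ and $B(wxy)\geq b$ for some $w<x$. By~\eqref{eq-AB},
\begin{equation}\label{eq-cell}
(A(xyz),B(xyz))\in D(y,z)\setminus D(x,y)\qquad\text{for all }x<y<z.
\end{equation}
The set $D(x,y)$ is closed under moving right and down. It is therefore the region below a lattice path from $(0,0)$ to $(n,n)$ with unit steps up and to the right. We call the first $n$ steps of this path the \emph{head} of $xy$ and the last $n$ steps the \emph{tail} of $xy$. They meet at the \emph{midpoint} of $xy$, which is determined by either of them.

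For each vertex $y$, we define a directed graph $G_y$ whose nodes are the $2^n$ possible heads and the $2^n$ possible tails. For every $x<y$, it has an arc from the head of $xy$ to the tail of $xy$. For every $z>y$, it has an arc from the tail of $yz$ to the head of $yz$.

\begin{lemma}\label{lem-acyclic}
The graph $G_y$ has no directed cycle.
\end{lemma}

\begin{proof}
A directed cycle gives distinct vertices $x_1,\dots,x_s<y$ and vertices $z_1,\dots,z_s>y$ such that $yz_i$ has the same tail as $x_iy$ and the same head as $x_{i+1}y$. Here indices are taken modulo $s$. All these pairs have a common midpoint $(a,b)$. The regions below two paths with a common tail starting at $(a,b)$ differ only inside $[0,a]\times[0,b]$. For a common head, they differ only inside $[a,n]\times[b,n]$. Thus~\eqref{eq-cell} implies
\[
A(x_iyz_i)<a\leq A(x_{i+1}yz_i)\qquad\text{and}\qquad B(x_iyz_i)<b\leq B(x_iyz_{i-1}).
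\]
Let $x_{i+1}yz_iv_i$ be the first edge of a longest path of color $+$ that starts with $x_{i+1}yz_i$. The edge $x_iyz_iv_i$ has color $-$, since otherwise $A(x_iyz_i)\geq A(x_{i+1}yz_i)$. In the same way, the last edge of a longest path of color $-$ that ends with $x_iyz_{i-1}$ provides a vertex $w_i<x_i$ with $c(w_ix_iyz_{i-1})=-$ and $c(w_ix_iyz_i)=+$. Altogether, for every $i$,
\begin{align}
c(w_ix_iyz_{i-1})&=-,& c(x_iyz_{i-1}v_{i-1})&=+,\label{eq-one}\\
c(w_ix_iyz_i)&=+,& c(x_iyz_iv_i)&=-.\label{eq-two}
\end{align}

We may assume that $u=x_1$ is the largest of $x_1,\dots,x_s$. We show by induction that $c(uyz_iv_i)=-$ for $i=1,\dots,s$. For $i=1$, this is part of~\eqref{eq-two}. Let $2\leq i\leq s$, so that $x_i<u$. Since $c(uyz_{i-1}v_{i-1})=-$, Lemma~\ref{lem-six} applied to~\eqref{eq-one} gives $c(w_ix_iuy)=-$. Then Lemma~\ref{lem-six} applied to~\eqref{eq-two} gives $c(uyz_iv_i)=-$.

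For $i=s$, we obtain $c(x_1yz_sv_s)=-$. This contradicts~\eqref{eq-one} for $i=1$.
\end{proof}

By Lemma~\ref{lem-acyclic}, for every $y$ there is a linear order $\prec_y$ on the $2^{n+1}$ nodes in which all arcs of $G_y$ go forward. If $x<y$, then the head of $xy$ precedes its tail in $\prec_y$ and follows it in $\prec_x$. The $N$ orders are thus distinct. Writing $T_r=\Rt(\cP^r_{n+r-1})$, we have proved
\begin{equation}\label{eq-T4}
T_4\leq(2^{n+1})!+1.
\end{equation}

For larger $r$, we use the argument of Erd\H os and Rado~\cite{ER}. Eli\'a\v s and Matou\v sek~\cite{EM} observed that it preserves transitivity.

\begin{lemma}\label{lem-ER}
For every $r\geq4$, we have $T_{r+1}\leq2^{T_r^r}$.
\end{lemma}

\begin{proof}
Let $t=T_r$ and let $c$ be a transitive coloring of the $(r+1)$-tuples of $2^{t^r}$ vertices. For $i=1,\dots,t$, remove the smallest remaining vertex and call it $v_i$. Classify the other remaining vertices $w$ by the colors of the edges $U\cup\{v_i,w\}$, where $U\subseteq\{v_1,\dots,v_{i-1}\}$ has size $r-1$, and keep only a largest class. Each step loses a factor of at most $2^{1+\binom{t-1}{r-1}}\leq2^{t^{r-1}}$, so some vertex $v_{t+1}$ survives. The color of an edge within $\{v_1,\dots,v_{t+1}\}$ depends only on its first $r$ vertices.

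Color the $r$-tuples $e\subseteq\{v_1,\dots,v_t\}$ by $c'(e)=c(e\cup\{v_{t+1}\})$. The transitivity of $c'$ on an $(r+1)$-tuple $S$ follows from the transitivity of $c$ on $S\cup\{v_{t+1}\}$. Hence $c'$ has a monochromatic monotone path with $n$ edges. By appending $v_{t+1}$, we get such a path in $c$.
\end{proof}

Let $V_r=2(r+1)T_r^r$. Lemma~\ref{lem-ER} gives $V_{r+1}\leq2(r+2)2^{V_r/2}\leq2^{V_r}$, and~\eqref{eq-T4} gives $V_4\leq2^{8(n+1)2^n}\leq\tow_3(n+\log n+4)$. Therefore $T_r\leq V_r\leq\tow_{r-1}(n+\log n+4)$, which completes the proof of Theorem~\ref{thm-main}.

\section{Proof of Theorem~\ref{thm-geo}}

In this section, $d\geq3$ is fixed and all implicit constants may depend on it. The lower bound is proved in Subsection~\ref{sec-geolower}. The upper bound has two parts, each of which costs one exponential. In Subsection~\ref{sec-fast}, we pass to a subsequence whose projection grows rapidly in suitable coordinates. In Subsection~\ref{sec-splits}, we find a homogeneous subsequence in it.

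\subsection{A lower bound on $\ES_d(n)$}\label{sec-geolower}

We use an asymmetric, higher-order version of the cluster construction of Eli\'a\v s and Matou\v sek~\cite{EM}. For a smooth function $g$ and a multiset $T$ of reals, let $g[T]$ be the divided difference of $g$ on $T$. Recall that $g[T]=g^{(m)}(\xi)/m!$, where $m=|T|-1$, for some $\xi$ in the convex hull of $T$.

A multiset is \emph{light} if all its multiplicities are at most $d-2$. It is \emph{nonnegative} for $g$ if $g[T]\geq0$ for all its submultisets $T$ of size $d+1$, and \emph{nonpositive} multisets are defined analogously. A pair $(X,g)$ of a finite set $X\subset\mathbb R$ and a polynomial $g$ is \emph{$(p,q)$-good} if light nonnegative multisets on $X$ have size at most $p$ and light nonpositive multisets on $X$ have size at most $q$.

\begin{lemma}\label{lem-product}
If $(X_1,g_1)$ is $(p-2,q)$-good and $(X_2,g_2)$ is $(p,q-2)$-good, then there is a $(p,q)$-good pair $(X,g)$ with $|X|=|X_1||X_2|$.
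\end{lemma}

\begin{proof}
We choose a large $\lambda$ and then a small $\varepsilon>0$. Let $X$ be the union of the \emph{clusters} $a+\varepsilon X_2$ with $a\in X_1$. On a small interval containing the cluster of $a$, set
\[
g(x)=g_1(x)+\lambda(x-a)^{d-2}+\varepsilon^{d-1/2}g_2((x-a)/\varepsilon).
\]
At the end, we replace $g$ by a polynomial with the same derivatives of orders $0,\dots,d$ on $X$.

Let $T$ be a multiset of size $d+1$ on $X$. If $T=a+\varepsilon T'$ lies in one cluster, then $g[T]=\varepsilon^{-1/2}g_2[T']+O(1)$. So $g[T]$ has the sign of $g_2[T']$ whenever the latter is nonzero.

Otherwise, let $T_a$ be the part of $T$ in the cluster of $a$, let $\omega_a(x)=\prod_{t\in T\setminus T_a}(x-t)$, and let $\overline T$ be the multiset on $X_1$ with multiplicities $|T_a|$. We have $g[T]=\sum_a(g/\omega_a)[T_a]$, where the sum is over nonempty parts. On the convex hull of a cluster, the last term of $g$ and its derivatives of order less than $d$ are $O(\sqrt\varepsilon)$. Hence, as $\varepsilon\to0$,
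\[
g[T]\to g_1[\overline T]+\lambda\sum_as_a,\qquad
s_a=\begin{cases}0&\text{if }|T_a|\leq d-2,\\ 1/((a-b)(a-b'))&\text{if }|T_a|=d-1,\\ -1/(a-b)^2&\text{if }|T_a|=d,\end{cases}
\]
where $b$ and $b'$ are the remaining elements of $\overline T$. Two of the numbers $s_a$ are nonzero only if $d=3$ and $T$ has two parts of size $2$, and then both are positive. So $g[T]$ has the sign of any nonzero $s_a$. If all $s_a$ vanish, then $g[T]$ has the sign of $g_1[\overline T]$ whenever the latter is nonzero.

Let $W$ be a light nonnegative multiset on $X$. If $W$ lies in one cluster, then $|W|\leq p$. Otherwise, $W$ has at most $d-1$ elements in each of the two outer clusters that it meets, and at most $d-2$ in every other cluster. Without its first and last element, $W$ thus projects to a light nonnegative multiset on $X_1$, and again $|W|\leq p$.

Let $W$ be light and nonpositive. If some cluster contains at least $d-1$ elements of $W$, then $W$ has at most one element on each side of this cluster and at most $q-2$ elements in it. Otherwise, $W$ projects to a light nonpositive multiset on $X_1$. In both cases, $|W|\leq q$.
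\end{proof}

Every pair with $|X|=2$ is $(2d,2d)$-good. By Lemma~\ref{lem-product} and Pascal's rule, for all $i,j\geq0$ there is a $(2d+2i,2d+2j)$-good pair with $\log|X|=\binom{i+j}{i}$. For $i=j=h$, any $2d+2h+1$ of the points $(x,g(x))$, $x\in X$, determine both a positive and a negative $d$th divided difference. This remains true after a small perturbation into general position. Hence $\ES_d(2d+2h+1)>2^{\binom{2h}h}$, which gives the lower bound in Theorem~\ref{thm-geo}.

\subsection{Finding a fast basis}\label{sec-fast}

For real functions $f_1,\dots,f_j$ on a finite ordered set $X$ and for $T=\{x_1<\dots<x_j\}\subseteq X$, we write $[f_1,\dots,f_j](T)=\det(f_a(x_b))_{a,b}$. We regard the coordinates of a sequence with cyclic projections as functions on its index set $X$. The constant function $1$ and the first $d-1$ coordinates form a \emph{Chebyshev system}, that is, a sequence $f_1,\dots,f_d$ with $[f_1,\dots,f_d]>0$ on all $d$-tuples. Let $V$ be its span and let $y$ be the last coordinate. Then $[f_1,\dots,f_d,y]$ never vanishes, and a subset is homogeneous if this determinant has constant sign on it. This notion does not depend on the basis of $V$.

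A positive function $g$ is \emph{$K$-growing} if $g(x')\geq Kg(x)$ whenever $x<x'$. A sequence $u_1,\dots,u_j$ of positive functions is \emph{$K$-fast} if every ratio $u_{i+1}/u_i$ is $K$-growing. For $K\geq1$, every nondiagonal term in the expansion of $[u_1,\dots,u_j](T)$ is then at most $1/K$ times the diagonal term in absolute value. Consequently,
\begin{equation}\label{eq-diag}
[u_1,\dots,u_j](T)\geq\tfrac12u_1(x_1)\cdots u_j(x_j)>0\qquad\text{if }K\geq2\cdot j!.
\end{equation}
Rapidly growing subsequences were used by Bukh and Matou\v sek~\cite{BM} for numbers and by P\'or~\cite{Por} for vectors. The point of the next lemma is that, for Chebyshev systems, they cost only one exponential.

\begin{lemma}\label{lem-fast}
Fix $R\geq2\cdot d!$. There is a constant $C$ such that, if $M\geq2$ and $|X|\geq2^{M^C}$, then $V$ has a basis that is $R$-fast on some $M$-element subset of $X$.
\end{lemma}

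\begin{proof}
Call a basis $f_1,\dots,f_d$ \emph{complete} if $W_j=[f_1,\dots,f_j]$ is positive for every $j\in[d]$. Choose the basis whose values at the last $d$ points of $X$ form the identity matrix, and delete these points. This basis is complete, because $W_j(T)$ is the value of $W_d$ on $T$ extended by the last $d-j$ deleted points.

For a complete basis and $j\in[d-1]$, let $a_j=[f_1,\dots,f_{j-1},f_{j+1}]/W_j$. If $|U|=j-1$ and $x<x'$ are not in $U$, then Sylvester's determinant identity, with $W_0=1$, gives
\[
a_j(U\cup\{x'\})-a_j(U\cup\{x\})=\frac{W_{j-1}(U)\,W_{j+1}(U\cup\{x,x'\})}{W_j(U\cup\{x\})\,W_j(U\cup\{x'\})}>0.
\]
So $a_j(T)$ increases when elements of $T$ are increased. Cut $X$ into \emph{blocks} of $d$ consecutive points, discarding any remainder. For a block $B$, let $a_j(B)$ and $W_j(B)$ be the values on the first $j$ points of $B$.

\begin{claim*}
For $s,\ell\geq2$, every family of at least $(2s)^{d\ell}$ blocks contains
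\begin{enumerate}[label=(\alph*)]
\item blocks $B_0<\dots<B_\ell$ such that, for every $j$, the function $i\mapsto a_j(B_i)-a_j(B_0)$ is $2$-growing on $[\ell]$, or
\item blocks $B_1<\dots<B_s<B^*$ such that, for some $j$, the function $i\mapsto1/(a_j(B^*)-a_j(B_i))$ is $2$-growing on $[s]$.
\end{enumerate}
\end{claim*}

Indeed, assume that (b) fails and let $B_\ell$ be the last block. For each $j$, the numbers $a_j(B_\ell)-a_j(B)$ with $B<B_\ell$ meet fewer than $2s$ of the intervals $[2^t,2^{t+1})$, $t\in\mathbb Z$. Keep a subfamily, containing at least a $(2s)^{-d}$ fraction of the blocks, on which this interval is constant for each $j$. Any two blocks $B<B'$ of the subfamily satisfy $a_j(B_\ell)-a_j(B)\geq2(a_j(B')-a_j(B))$. By repeating this step in the subfamily, we obtain $B_{\ell-1},\dots,B_0$ as in (a). The claim follows.

If (b) occurs, we restrict to $B_1,\dots,B_s$ and replace the pair $(f_j,f_{j+1})$ by $(a^*f_j-f_{j+1},f_j)$, where $a^*=a_j(B^*)$. This multiplies $W_j$ by the positive function $a^*-a_j$ and changes no other $W_i$. The new basis is thus complete, and we apply the claim again.

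Suppose that (b) occurs $d2^d$ times in a row and that $s_0$ blocks remain, where $s_0$ is a large constant. Some index $j$ is used at least $2^d$ times. In reverse order, $2^d$ successive versions of $W_j$ form a $2$-fast sequence of functions on the remaining blocks. By~\eqref{eq-diag}, applied to $2^d$ widely spaced blocks, they are linearly independent. However, each of them is a linear combination of the $\binom dj<2^d$ functions $[f_{i_1},\dots,f_{i_j}]$ formed from the original basis, a contradiction.

Put $s_{i+1}=(2s_i)^{d\ell}$. If we start with $s_{d2^d}=2^{\ell^{O(1)}}$ blocks, we therefore reach (a) for some complete basis. Let $B_0=\{z_1<\dots<z_d\}$. Subtract from each $f_j$ a combination of $f_1,\dots,f_{j-1}$ so that the resulting function $u_j$ vanishes at $z_1,\dots,z_{j-1}$. This preserves each $W_j$ and shifts each $a_j$ by a constant. Now $a_j(B_0)=0$, so $a_j(B_i)$ is $2$-growing in $i\in[\ell]$. For points $x$ after $B_0$, evaluating the determinants on $\{z_1,\dots,z_{j-1},x\}$ shows that $u_j(x)>0$ and that
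\[
\rho_j(x):=u_{j+1}(x)/u_j(x)=a_j(\{z_1,\dots,z_{j-1},x\}).
\]
Hence $\rho_j$ is increasing and $\rho_j(x_i)\leq a_j(B_i)$, where $x_i$ is the first point of $B_i$.

We show by induction on $j$ that there is a constant $t_j$ with $\rho_j(x_{i+t_j})\geq R\rho_j(x_i)$ whenever $1\leq i\leq\ell-t_j$. Let $t=\max\{1,t_1,\dots,t_{j-1}\}$, $m=\lceil\log(2\cdot j!\,R)\rceil$, and $t_j=m+jt$. The sequence $u_1,\dots,u_j$ is $R$-fast on $T=\{x_{i+m+t},x_{i+m+2t},\dots,x_{i+m+jt}\}$. Each term of $[u_1,\dots,u_{j-1},u_{j+1}](T)$ is at most $\rho_j(x_{i+t_j})$ times the diagonal term of $W_j(T)$. Thus, by~\eqref{eq-diag},
\[
2\cdot j!\,\rho_j(x_{i+t_j})\geq a_j(T)\geq a_j(B_{i+m})\geq2^m\rho_j(x_i),
\]
as required. It remains to take $\ell=O(M)$ and to select $M$ points $x_i$ whose indices are $\max_jt_j$ apart.
\end{proof}

\subsection{An upper bound for fast bases}\label{sec-splits}

We use the following bounds for $q$ colors; see~\cite{FPSS,MS}. Every $q$-coloring of $\cK_N^2$ with $N>\ell^q$ contains a monochromatic $\cP^2_\ell$, and every $q$-coloring of $\cK^3_N$ with $N>2^{\ell^q}$ contains a monochromatic $\cP_\ell^3$. The first lemma is a variant of a tool of Jin and Tomon~\cite{JT}.

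\begin{lemma}\label{lem-center}
Fix $R\geq2$. For $\ell\geq2$, there is an integer $\tau=2^{\ell^{O(1)}}$ with the following property. Given $\tau$ points of $\mathbb R^d$, no two of which agree in any coordinate, we can find $\ell$ of them and a point $p\in\mathbb R^d$ such that, in each coordinate, the $\ell$ distances from $p$ are positive and pairwise differ by a factor of at least $R$.
\end{lemma}

\begin{proof}
We may assume that all coordinates are positive. For distinct $\alpha,\alpha'>0$, let $\delta(\alpha,\alpha')$ be the largest $t\in\mathbb Z$ with $\lfloor\alpha/2^t\rfloor\neq\lfloor\alpha'/2^t\rfloor$. Order the points arbitrarily. Color each triple by recording, for its values $\alpha,\alpha',\alpha''$ in each coordinate, the signs of $\alpha'-\alpha$, $\alpha''-\alpha'$, and $\delta(\alpha',\alpha'')-\delta(\alpha,\alpha')$. Take a monochromatic monotone path with $3\lceil\log R\rceil\ell+2$ vertices.

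Fix a coordinate. Its values $\alpha_1,\alpha_2,\dots$ along the path are monotone. Therefore consecutive numbers $\delta_i=\delta(\alpha_i,\alpha_{i+1})$ are distinct, and so they are strictly monotone. After reversing the numbering for this coordinate if necessary, they increase. Let $\alpha_1$ be the corresponding coordinate of $p$. We have $|\alpha_{i+1}-\alpha_1|<2^{\delta_i+1}$. Also $|\alpha_{i+2}-\alpha_1|\geq2^{\delta_i}$, because $\alpha_i,\alpha_{i+1},\alpha_{i+2}$ lie in three different dyadic intervals of length $2^{\delta_i}$. Thus the distance from $\alpha_1$ at least doubles every three steps. We select $\ell$ interior vertices of the path that are $3\lceil\log R\rceil$ steps apart.
\end{proof}

We now set
\[
K=2(d+1)!,\quad H=8K^2,\quad R=(5dH)^2,\quad L=2dn^{d+1},\quad b=d^2+dL+1.
\]
For the rest of the proof, we assume that $u_1,\dots,u_d$ is a basis of $V$ that is $R$-fast on $X$ and that $X$ has no homogeneous subset of size $n$. By Lemma~\ref{lem-fast}, it suffices to show that $|X|\leq2^{n^{O(1)}}$.

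A \emph{monomial of index $j$} is a function $cu_j$ with $c>0$. We first show that every difference $y-P$ with $P\in V$ is described by few monomials.

\begin{lemma}\label{lem-cover}
For every $P\in V$, there is a set $\mathcal M(P)$ of at most $L$ monomials such that each $x\in X$ with $y(x)\neq P(x)$ satisfies $\psi(x)/K\leq|y(x)-P(x)|\leq K\psi(x)$ for some $\psi\in\mathcal M(P)$.
\end{lemma}

\begin{proof}
Let $e=y-P$. Take a maximal set $S$ of points with $e\neq0$ such that, for every $j$, the values of $|e|/u_j$ on $S$ pairwise differ by a factor larger than $K$. If $|S|\leq2n^{d+1}$, then the monomials $(|e(x)|/u_j(x))u_j$ with $x\in S$ and $j\in[d]$ have the required property.

Otherwise, $e$ has the same sign at more than $n^{d+1}$ points of $S$. For two such points $x<x'$, the indices $i$ for which $|e|/u_i$ increases from $x$ to $x'$ form a set $\{1,\dots,j\}$ with $0\leq j\leq d$. Color the pair by $j$ and take a monochromatic $\cP^2_n$. On its vertex set, the sequence $u_1,\dots,u_j,|e|,u_{j+1},\dots,u_d$ is $K$-fast. By~\eqref{eq-diag}, this set is homogeneous, a contradiction.
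\end{proof}

Let $c$ be an integer power of $2$. A \emph{$j$-split of width $c$} is a set $S=S^+\cup S^-\subseteq X$ with $|S^+|=|S^-|=b$ for which there is $P_S\in V$ such that
\[
cu_j<y-P_S<Hcu_j\ \text{ on }S^+\qquad\text{and}\qquad cu_j<P_S-y<Hcu_j\ \text{ on }S^-.
\]
We will show that sets without splits are small, and then eliminate splits one index at a time.

\begin{lemma}\label{lem-split}
Every subset of $X$ of size $(d+1)(2Lb+2d)$ contains a $j$-split for some $j$.
\end{lemma}

\begin{proof}
Cut the subset into equal consecutive parts $Y_0<\dots<Y_d$. Apply the ham-sandwich theorem to the images of $Y_1,\dots,Y_d$ under the map $(u_2/u_1,\dots,u_d/u_1,y/u_1)$ to $\mathbb R^d$. We get a nontrivial linear combination $e$ of $u_1,\dots,u_d,y$ that takes each of the two signs on at most half of each of $Y_1,\dots,Y_d$. By general position, $e$ has at most $d$ zeros. So it takes both signs at least $Lb$ times on each of $Y_1,\dots,Y_d$, and some sign at least $Lb$ times on $Y_0$. No $Q\in V$ alternates in sign on $d+1$ points, as we see by expanding $[u_1,\dots,u_d,Q]=0$ along the last row. Hence $e\notin V$ and, after scaling, $e=y-P$ with $P\in V$.

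By Lemma~\ref{lem-cover}, there are $b$-element sets $J_i\subseteq Y_i$ and monomials $\psi_i$ such that $\psi_i/K\leq|e|\leq K\psi_i$ on $J_i$, and such that the sign of $e$ is constant on $J_i$ and alternates with $i$. The indices of $\psi_0,\dots,\psi_d$ cannot be strictly increasing, so some ratio $\psi_i/\psi_{i+1}$ is a nondecreasing function. Then $\psi_i\leq\psi_{i+1}$ on $J_i$, or $\psi_{i+1}\leq\psi_i$ on $J_{i+1}$.

In both cases, there are a monomial $\psi$, say of index $j$, and a sign $\sigma$ such that $\psi/K\leq\sigma e\leq K\psi$ on one of $J_i,J_{i+1}$ and $0<-\sigma e\leq K\psi$ on the other. So $S=J_i\cup J_{i+1}$ is a $j$-split, with $P_S=P+\sigma\psi/(2K)$ and with the width $c$ determined by $\psi/(4K)\leq cu_j<\psi/(2K)$.
\end{proof}

A monomial $\phi$ is \emph{visible} from $P\in V$ on a set $S\subseteq X$ if $\phi/2\leq|y-P|\leq3H\phi$ at more than $L$ points of $S$.

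\begin{lemma}\label{lem-visible}
Let $P\in V$.
\begin{enumerate}[label=(\roman*)]
\item\label{V1} If monomials of a common index have coefficients that pairwise differ by a factor of at least $R$, then at most $L$ of them are visible from $P$ on $X$.
\item\label{V2} Let $S$ be a $j$-split of width $c$ and let $P_S-P=\sum_iq_iu_i$. Then $cu_j$ or one of the nonzero functions $|q_i|u_i$ is visible from $P$ on $S$. Moreover, $|y-P|\geq cu_j/2$ at some point of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi$ is visible, then two of the points witnessing this share a monomial $\psi\in\mathcal M(P)$. At both points, $1/(2K)\leq\psi/\phi\leq3HK$. As $R>6HK^2$, the monomials $\phi$ and $\psi$ have the same index. By the same inequalities, $\psi$ cannot serve two of the given monomials. This proves~\ref{V1}.

For~\ref{V2}, we work on $S^+$ if $q_j\geq0$ and on $S^-$ otherwise. Put $\phi_j=\max\{c,|q_j|\}u_j$ and $\phi_i=|q_i|u_i$ for $i\neq j$. In the sum
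\[
y-P=(y-P_S+q_ju_j)+\sum_{i\neq j}q_iu_i,
\]
the first summand has absolute value between $\phi_j$ and $2H\phi_j$, and the others have absolute values $\phi_i$. Since $R>(4dH)^2$, two monomials of different indices are within a factor of $4dH$ of each other at no more than one point. After discarding at most $d^2$ points, the largest $\phi_i$ at each remaining point is thus at least $4dH$ times each of the others. There we have $\phi_i/2\leq|y-P|\leq3H\phi_i$ and $\phi_i\geq cu_j$. By the choice of $b$, the same index $i$ occurs at more than $L$ points.
\end{proof}

For $0\leq j\leq d$, let $F_j$ be the largest size of a subset of $X$ that contains no $i$-split with $i>j$. Then $F_d=|X|$, and $F_0\leq n^{O(1)}$ by Lemma~\ref{lem-split}.

\begin{lemma}\label{lem-step}
For every $j\in[d]$, we have $F_j\leq2^{n^{O(1)}}F_{j-1}^2$.
\end{lemma}

\begin{proof}
Let $Y\subseteq X$ contain no $i$-split with $i>j$. As long as possible, remove from $Y$ a $j$-split of the smallest available width. A smallest width exists, since $[u_1,\dots,u_d,y]$ never vanishes and so the widths are bounded away from zero. Let $\mathcal S$ be the family of removed splits, and let $c_S$ be the width of $S\in\mathcal S$. At most $F_{j-1}$ points are left over. The inequalities defining a split are strict, so we may assume that the coefficient vectors of the functions $P_S$ pairwise differ in every coordinate.

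Let $\tau=2^{n^{O(1)}}$ be given by Lemma~\ref{lem-center} for $\ell=(d+1)L+1$. We claim the following.
\begin{itemize}
\item[($*$)] For any $\tau$ splits from $\mathcal S$, there is $P\in V$ such that, for more than $L$ of these splits $S$, the monomial $c_Su_j$ is visible from $P$ on $S$.
\end{itemize}
To see this, apply Lemma~\ref{lem-center} to the coefficient vectors of the functions $P_S$, and let $P$ have the coefficient vector $p$. By Lemma~\ref{lem-visible}\ref{V1}, for each $i$ the monomial $|q_i|u_i$ is visible for at most $L$ of the $\ell$ selected splits. Lemma~\ref{lem-visible}\ref{V2} applied to the remaining splits gives~($*$).

By~($*$) and Lemma~\ref{lem-visible}\ref{V1}, no $\tau$ of the widths pairwise differ by a factor of at least $R$. Hence at most $\tau\lceil\log R\rceil$ different widths occur in $\mathcal S$.

Fix a width $c$. Let $m$ be the number of splits of this width in $\mathcal S$ and let $Z$ be their union. By the order of removal, $Z$ contains no $j$-split of width less than $c$. For $P\in V$, set
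\[
Z_P=\{x\in Z\colon|y(x)-P(x)|\leq3Hcu_j(x)\}.
\]
According to the value of $(y-P)/(cu_j)$, we can partition $Z_P$ into $12H$ classes, on each of which $|y-P'|\leq cu_j/4$ for some $P'\in V$. By Lemma~\ref{lem-visible}\ref{V2}, such a class contains no $j$-split of width at least $c$, and hence no $j$-split at all. Thus $|Z_P|\leq D:=12HF_{j-1}$.

Suppose that $m>9b+(\tau D)^2$. The set $Z_P$ is determined by the face containing $P$ in an arrangement of at most $4bm$ hyperplanes in $V$. So there are at most $(8bm+1)^d\leq m^{2d}$ different sets $Z_P$. Choose $\tau$ of the $m$ splits uniformly at random. A given set $Z_P$ meets more than $L$ of them with probability at most
\[
(\tau D/m)^{L+1}\leq m^{-(L+1)/2}<m^{-2d}.
\]
For some choice, no set $Z_P$ therefore meets more than $L$ of the chosen splits. This contradicts~($*$). We conclude that
\[
|Y|\leq F_{j-1}+2b\tau\lceil\log R\rceil\bigl(9b+(12H\tau F_{j-1})^2\bigr).\qedhere
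\]
\end{proof}

Applying Lemma~\ref{lem-step} for $j=1,\dots,d$ gives $|X|\leq2^{n^{O(1)}}$. Together with Lemma~\ref{lem-fast}, this yields $\AB_d(n)\leq\tow_3(n^{O(1)})$ and completes the proof of Theorem~\ref{thm-geo}.

\end{document}
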